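\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{bigthm}{Theorem}
\renewcommand{\thebigthm}{\Alph{bigthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newtheorem{step}{Step}
\newtheorem*{convention}{Convention}
\newcommand{\F}{\mathcal F}
\newcommand{\hF}{\widehat{\mathcal F}}
\newcommand{\hM}{\widehat M}
\newcommand{\p}{\partial}
\newcommand{\bp}{\overline\partial}
\newcommand{\w}{\wedge}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\g}{\mathfrak g}
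\newcommand{\fk}{\mathfrak k}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\e}{\varepsilon}

\begin{document}
\title[Local stabilities of transversely $p$-K\"ahler foliations]{On local stabilities of transversely $p$-K\"ahler foliations: varying leaves and basic Hodge numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We strengthen the stability theorem of S. Rao--R. Zhang for transversely $p$-K\"ahler foliations in two directions. The mild $\p\bp$-property is replaced by a strictly weaker condition. For homologically orientable foliations, the differentiable type is allowed to vary as long as one basic Betti number is constant.

For $p=1$ we prove more. In a homologically orientable family, a transverse K\"ahler form extends as a K\"ahler form if and only if it extends as a closed basic form. If the leaf space has finite fundamental group, then the transversely K\"ahler property and all basic Hodge numbers survive every small deformation through transversely Hermitian foliations. In general the basic Hodge numbers can jump in a family of transversely K\"ahler foliations, which answers a question of P. Ra\'zny in the negative.
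\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Kodaira--Spencer \cite{KS60} proved that small deformations of a compact K\"ahler manifold are K\"ahler. The analogue for $p$-K\"ahler manifolds with $p>1$ is false \cite{AB90}. It becomes true under variants of the $\p\bp$-property, see \cite{FY11,AU17} and the recent \cite{FW26} for the balanced case. For general $p$, Rao--Wan--Zhao \cite{RWZ19} showed that the $(p,p+1)$-th mild $\p\bp$-property of the central fiber suffices.

For foliations, El Kacimi Alaoui--Gmira \cite{EKAG97} proved that a homologically orientable transversely K\"ahler foliation is stable under deformations \emph{with fixed differentiable type}, see also \cite{Ra21}. The main result of Rao--Zhang \cite{RZ22} extends this to all $p$: a transversely $p$-K\"ahler foliation with the $(p,p+1)$-th mild $\p\bp$-property is stable under deformations with fixed differentiable type.

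We weaken both hypotheses. Denote by $A^k$ and $A^{a,b}$ the spaces of complex basic forms of a foliation $\F$, by $b^k(\F)$ and $h^{a,b}(\F)$ its basic Betti and Hodge numbers, and set
\[
e_p(\F):=\dim\frac{dA^{2p}\cap(A^{p+1,p}\oplus A^{p,p+1})}{dA^{p,p}}.
\]

\begin{bigthm}\label{A}
Let $\{\F_t\}$ be a family of transversely Hermitian foliations of complex codimension $r$, and let $1\le p\le r-1$. Suppose that $\F_0$ is transversely $p$-K\"ahler and that $e_p(\F_0)=0$, or more generally that $e_p(\F_t)\ge e_p(\F_0)$ for all $t$. Assume one of the following:
\begin{enumerate}[$(a)$]
\item the differentiable type is fixed;
\item $\F_0$ is homologically orientable, and $b^{2p}(\F_t)$ or $b^{2p+1}(\F_t)$ is independent of $t$.
\end{enumerate}
Then $\F_t$ is transversely $p$-K\"ahler for all small $t$.
\end{bigthm}

The mild property implies $e_p=0$ (Lemma \ref{mild}), and the converse fails even for compact complex manifolds (Example \ref{nil}). So case $(a)$ strictly improves the main theorems of \cite{RZ22} and \cite{RWZ19}. The Betti number condition in $(b)$ cannot be omitted for any $p$ and $r$ (Example \ref{hopf}).

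For $p=1$ there is a necessary and sufficient condition. It says that the only obstruction is a differentiable one.

\begin{bigthm}\label{B}
Let $\{\F_t\}$ be a family of homologically orientable transversely Hermitian foliations, and $\omega_0$ a transverse K\"ahler form of $\F_0$. The following are equivalent:
\begin{enumerate}[$(i)$]
\item for small $t$ there are transverse K\"ahler forms $\omega_t$ of $\F_t$ with $\omega_t\to\omega_0$ as $t\to0$;
\item for small $t$ there are closed real $\F_t$-basic $2$-forms $\Omega_t$ with $\Omega_t\to\omega_0$ as $t\to0$.
\end{enumerate}
\end{bigthm}

No cohomology group is assumed to have constant dimension here. One may view Theorem \ref{B} as a perturbative foliated case of the Streets--Tian conjecture \cite{ST10} that Hermitian-symplectic manifolds are K\"ahler.

Next we remove the extra conditions on the deformation altogether. Let $\pi_1(M/\F)$ be the quotient of $\pi_1(M)$ by the normal subgroup generated by the loops that lie in leaves and have trivial holonomy. For a fibration with connected fibers, this is the fundamental group of the base.

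\begin{bigthm}\label{C}
Let $\{\F_t\}$ be any family of transversely Hermitian foliations on $M$. Suppose that $\F_0$ is transversely K\"ahler and that $\pi_1(M/\F_0)$ is finite, as happens when $M$ is simply connected. Then for all small $t$, $\F_t$ is transversely K\"ahler and $h^{a,b}(\F_t)=h^{a,b}(\F_0)$ for all $a,b$.
\end{bigthm}

Ra\'zny \cite[Question 1.2]{Ra21} asked whether the basic Hodge numbers are rigid under deformations of homologically orientable transversely K\"ahler foliations, and the question is raised again in \cite{RZ22}. He proved this for Sasakian manifolds, completing \cite{GNT16}, and later for some related structures \cite{Ra22}. Caramello--T\"oben \cite{CT21} proved the invariance of basic Betti numbers under the so-called regular deformations of equivariantly formal Killing foliations. Theorem \ref{C} gives a positive answer whenever $\pi_1(M/\F_0)$ is finite. The general answer is negative.

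\begin{bigthm}\label{D}
For every $r\ge1$ there is a smooth family $\{\F_t\}$ of homologically orientable transversely K\"ahler foliations of complex codimension $r$, with smoothly varying K\"ahler forms, such that $h^{1,0}(\F_0)=1$ and $h^{1,0}(\F_t)=0$ for $t\ne0$.
\end{bigthm}

In Theorem \ref{D} and in Example \ref{hopf} one has $\pi_1(M/\F_0)=\Z^2$. Thus both conclusions of Theorem \ref{C} fail without the finiteness assumption.

We now describe the strategy. When the leaves move, the spaces of basic forms jump, so there is no fixed space in which to solve for a power series. We average over the leaf closures of $\F_t$ instead, and study the limit of the averaging operators as $t\to0$. Together with uniform elliptic estimates, this gives Theorem \ref{A}. Theorem \ref{B} comes from the Hodge--Riemann relations for a nearly K\"ahler closed form. For Theorem \ref{C} we show that the extra symmetry of $\F_0$ created in the limit is an equivariantly formal action of a Lie algebra.

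One natural statement is not settled here. It is asserted in \cite[Subsection 6.4]{RZ22} that every transversely K\"ahler foliation has the $\p\bp$-property, and stability without homological orientability is deduced from this. The assertion is incorrect, see \cite{JR19}, and even the mild property can fail (Example \ref{carriere}). This does not affect the main theorem of \cite{RZ22}, but it leaves that corollary without proof. Theorem \ref{A} recovers it when $e_1(\F_0)=0$. We can neither prove nor disprove it in general.

\begin{question}
Is a transversely K\"ahler foliation that is not homologically orientable always stable under deformations with fixed differentiable type?
\end{question}

\begin{convention}
The manifold $M$ is closed and connected, and convergence is in the $C^\infty$ topology unless stated otherwise. A \emph{family} consists of foliations $\F_t$ on $M$, with $t$ near $0\in\R^m$, together with holonomy invariant transverse complex structures $J_t$ and Hermitian metrics $g_t$. We require $T\F_t$, $J_t$ and $g_t$ to depend continuously on $t$, so smooth families are included. The differentiable type is \emph{fixed} if $T\F_t=T\F_0$ after pulling back by a continuous family of diffeomorphisms, and we then assume this has been done.
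\end{convention}

\section{Variations of the $\p\bp$-property}
\subsection{Transversely $p$-K\"ahler foliations}
Let $\F$ be transversely Hermitian of complex codimension $r$. A real basic $(p,p)$-form is \emph{transverse positive} if, at each point, its product with $\bigwedge_{j=1}^{r-p}\ii\,\tau_j\w\bar\tau_j$ is a positive transverse volume form for all independent conormal $(1,0)$-covectors $\tau_j$. This condition defines an open convex $U(r)$-invariant cone. The foliation is \emph{transversely $p$-K\"ahler} if it has a closed transverse positive $(p,p)$-form. It is \emph{homologically orientable} if $b^{2r}(\F)\neq0$, and then $b^{2r}(\F)=1$. We use the following known facts.
\begin{enumerate}[(F1)]
\item The leaf closures of a transversely parallelizable foliation on a closed connected manifold are the fibers of a smooth fibration \cite{Mo88}.
\item $\F$ is homologically orientable if and only if its leaves are minimal for some Riemannian metric. This holds if $b^1(\F)=0$ \cite{Ma92,AL92}.
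\item If $\F$ is homologically orientable and transversely K\"ahler, then $b^k=\sum_{a+b=k}h^{a,b}$, and the hard Lefschetz theorem and the $\p\bp$-property hold for basic forms \cite{EKA90,CW91}.
\end{enumerate}

\subsection{Comparison with the mild $\p\bp$-property}
The \emph{$(p,p+1)$-th mild $\p\bp$-property} means that $\p\xi\in\p\bp A^{p-1,p}$ for every $\xi\in A^{p-1,p+1}$ with $\p\bp\xi=0$. It follows from the $\p\bp$-property.

\begin{lemma}\label{mild}
The $(p,p+1)$-th mild $\p\bp$-property implies $e_p(\F)=0$.
\end{lemma}
\begin{proof}
Let $v\in A^{2p}$ with $dv\in A^{p+1,p}\oplus A^{p,p+1}$. Then
\[
dv=dv^{p,p}+\p v^{p-1,p+1}+\bp v^{p+1,p-1},\qquad \bp v^{p-1,p+1}=-\p v^{p-2,p+2}.
\]
Hence $\p\bp v^{p-1,p+1}=0$, and so $\p v^{p-1,p+1}=\p\bp\theta=-d\p\theta\in dA^{p,p}$ for some $\theta\in A^{p-1,p}$. The same argument for $\bar v$ gives $\bp v^{p+1,p-1}\in dA^{p,p}$.
\end{proof}

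\begin{example}\label{nil}
Let $X$ be a complex nilmanifold with an invariant $(1,0)$-coframe satisfying
\[
d\varphi^1=d\varphi^2=0,\qquad d\varphi^3=\varphi^{12}+\varphi^{1\bar2},
\]
foliated by points. The square of $\ii\sum\varphi^{j\bar j}$ is closed, so $X$ is $2$-K\"ahler. For $\xi=\varphi^{3\bar1\bar2\bar3}$ we have $\p\bp\xi=0$ and $\int\varphi^3\w\p\xi\ne0$, while $\p\bp\varphi^3=0$. So the $(2,3)$-th mild property fails.

We claim that $e_2(X)=0$. By the decomposition \eqref{dec} below and the Hodge star, it suffices to show that a real $1$-form $\alpha$ with $(d\alpha)^{1,1}=0$ is closed. The form $(d\alpha)^{2,0}=a\varphi^{12}+b\varphi^{13}+c\varphi^{23}$ is holomorphic, which means $\bp b=\bp c=0$ and $\bp a=-c\bar\varphi^2$. Thus $b$ and $c$ are constant, and so is $a$ because $\p\bp a=0$. Hence $d\alpha$ is invariant, and averaging gives $d\alpha=d(\lambda\varphi^3+\bar\lambda\bar\varphi^3)$ with $\lambda\in\C$. The vanishing of the $(1,1)$-part forces $\lambda=0$.
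\end{example}

\begin{example}\label{carriere}
Carri\`ere's flow \cite{Ca84} is transversely modeled on the upper half-plane $\{\zeta=x+\ii y\}$. Its basic forms are the forms invariant under the real translations and one dilation. Let $\F$ be its product with an elliptic curve foliated by points, with coordinate $z$. Then $\F$ is transversely K\"ahler. Put $\phi=d\zeta/y$, $\psi=dz$ and $s=\log y$. Basic functions are functions of $(s,z)$ on a $3$-torus, and
\[
d\phi=d\bar\phi=\tfrac{\ii}2\phi\w\bar\phi,\qquad \bp(a\bar\phi+b\bar\psi)=\bigl(\tfrac{\ii}2b_s-a_{\bar z}\bigr)\bar\phi\w\bar\psi .
\]
By Fourier series, $\bp A^{0,1}$ consists of the forms $f\xi$, where $\xi=\bar\phi\w\bar\psi$ and $f$ has mean zero. The coefficient of $\phi\w\xi$ in $\p(f\xi)$ is $\frac{\ii}2(f-f_s)$. So $\p\xi\notin\p\bp A^{0,1}$, and the $(1,2)$-th mild property fails. On the other hand, $d\xi=d(\phi\w\bar\psi)$ and $d\bp\beta=-d\p\beta$. Therefore $dA^{0,2}\subset dA^{1,1}$ and $e_1(\F)=0$.
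\end{example}

\section{Basic forms under deformations}\label{S3}
To prove a statement for all small $t$, it suffices to prove it along a subsequence of any given sequence $t_n\to0$. We write $\F_n=\F_{t_n}$ for $n\ge1$ and pass to subsequences freely.

\subsection{The limit of the averaging operators}
Fix a complement $\mathcal H$ of $T\F_0$ in $TM$, and identify all the normal bundles with it. The unitary part of $\frac12(1-J_nJ_0)$ identifies $(\mathcal H,J_0,g_0)$ with $(\mathcal H,J_n,g_n)$. So a single principal bundle $\hM\to M$, with group $K=U(r)$ and Lie algebra $\fk$, is the transverse unitary frame bundle of every $\F_n$.

The solder form $(\theta_n^1,\dots,\theta_n^{2r})$ and the transverse Chern connection $(\theta_n^{2r+1},\dots,\theta_n^q)$ form a basic transverse coframe of the lifted foliation $\hF_n$. Let $X_i=X_{i,n}$ be the dual vector fields that project into $\mathcal H$. For $i>2r$ they generate the $K$-action. The $X_i$ preserve $\hF_n$, and hence the algebra $B_n$ of real $\hF_n$-basic functions. Moreover $[X_i,X_j]\equiv\sum c_{ij}^kX_k$ modulo $T\hF_n$, with $c^k_{ij}\in B_n$. All these objects converge to those of $\F_0$.

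Let $\Lambda=\bigwedge(\R^{2r})^*\otimes\C$, with its fixed type decomposition and standard generators $e^i$. The space $A_n$ of $\F_n$-basic forms is the space of $K$-equivariant $\hF_n$-basic maps $\hM\to\Lambda$, and
\[
d=\sum_{i\le2r}e^i\w X_i+T_n ,
\]
where the entries of the matrix $T_n$ are fixed linear combinations of the $c_{ij}^k$.

Fix a $K$-invariant positive density $\mu$ on $\hM$, and put $\delta_i=\operatorname{div}_\mu X_i$. Let $P_n$ be the average over the leaf closures of $\hF_n$ with respect to $\mu$, as in \cite{AL92,PR96}. By (F1), $P_n$ is the $L^2(\mu)$-orthogonal projection of $C^\infty(\hM)$ onto $B_n$. It is $B_n$-linear and $K$-equivariant. Define $P_0$ in the same way.

\begin{lemma}\label{limit}
Along a subsequence, there is an operator $P$ such that $P_nf_n\to Pf$ whenever $f_n\to f$. Its image $B$ is the set of limits of sequences $f_n\in B_n$. It is a closed subalgebra of $B_0$, contains the structure functions $c^k_{ij}$ of $\F_0$, and is preserved by $K$, by the $X_{i,0}$ and by their flows. Moreover, $P$ is $B$-linear and $PP_0=P$.
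\end{lemma}
\begin{proof}
Since $X_iB_n\subset B_n$, integration by parts against elements of $B_n$ gives
\begin{equation}\label{comm}
X_iP_nf=P_n(X_if)+P_n(\delta_if)-P_n(\delta_i)P_nf .
\end{equation}
We have $\sup|P_nf|\le\sup|f|$, and every vector field acts on $B_n$ as a combination of the $X_i$. By induction, \eqref{comm} yields $\|P_nf\|_{C^k}\le C_k\|f\|_{C^k}$ with $C_k$ independent of $n$. The Arzel\`a--Ascoli theorem and a diagonal argument on a countable dense set of functions now produce $P$. It is a continuous self-adjoint projection with $P_0P=P$, whence $PP_0=P$. The other claims are limits of the corresponding claims for $B_n$ and $P_n$.
\end{proof}

Let $d_n^*$ be the $L^2(\mu)$-adjoint of $d$ on $A_n$. With $\iota_i$ the adjoint of $e^i\w$, we have
\begin{equation}\label{adj}
d_n^*=-\sum_{i\le2r}\iota_i\,(X_i+P_n\delta_i)+T_n^* .
\end{equation}

\begin{lemma}\label{good}
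Suppose that the differentiable type is fixed or that $\F_0$ is homologically orientable. Then $\mathcal H$ and $\mu$ can be chosen so that $P_0\delta_{i,0}\in B$ for all $i$. In that case $P$ commutes with $d$ on $A_0$, and the coefficients of $d_n^*$ converge to those of $d_0^*$.
\end{lemma}
\begin{proof}
If the type is fixed, the above identification of normal bundles is holonomy invariant. So $\hF_n=\hF_0$ and $B=B_0$.

Otherwise, use (F2) to choose a metric for which the leaves of $\F_0$ are minimal. Let $\mathcal H=(T\F_0)^\perp$, let $\chi$ be the leafwise volume form (defined up to sign and extended by zero on $\mathcal H$), and let $\mu=|\theta^1_0\w\dots\w\theta_0^q\w\chi|$. By minimality and Rummler's formula, $d\chi$ vanishes when all but one of its arguments are tangent to the leaves. Hence $\delta_{i,0}=-\sum_jc^j_{ij}\in B$.

In both cases $P\delta_i=P_0\delta_i$, where $\delta_i=\delta_{i,0}$. This gives the convergence of \eqref{adj}. For $f\in B_0$ we also get
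\[
P(\delta_if)=P(P_0(\delta_i)f)=P(\delta_i)Pf .
\]
The limit of \eqref{comm} then reads $X_iPf=PX_if$. As $T_0$ has entries in $B\otimes\C$, the operator $P$ commutes with $d$.
\end{proof}

From now on we assume the hypothesis of Lemma \ref{good} and make the choices in its proof. In the homologically orientable case, $\int_Md\beta\w\chi=0$ for all $\beta\in A_0^{2r-1}$. Thus the transverse volume form of $\F_0$ is harmonic.

\subsection{Uniform estimates}
Let $E\subset\Lambda$ be a sum of types, and $A_n(E)$ the space of basic forms with values in $E$. A \emph{basic operator} is a polynomial in $X_1,\dots,X_{2r}$ with basic matrix coefficients that commutes with $K$. Its symbol is evaluated on $\xi\in\R^{2r}\setminus\{0\}$. Convergence of operators means convergence of coefficients, and $\|\cdot\|_s$ denotes the Sobolev norms on $\hM$. The idea of adding leafwise derivatives to obtain ellipticity comes from \cite{EKAH86}, see also \cite{GNT16,Ra21}.

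\begin{lemma}\label{ell}
\begin{enumerate}[$(1)$]
\item Let $D_n\to D_0$ be basic operators of order $m$ on $A_n(E)$, and suppose that $D_0$ has injective symbol. Then there are constants $C_s$ such that, for large $n$,
\[
\|u\|_{s+m}\le C_s(\|D_nu\|_s+\|u\|_0),\qquad u\in A_n(E).
\]
\item Let $L:A_n(E)\to A_n(E)$ be a second order basic operator whose symbol has positive definite Hermitian part. Then $\ker L$ is finite-dimensional and $\operatorname{im}L=(\ker L^*)^\perp$. If $L=L^*$, it has discrete spectrum and an orthonormal basis of eigenforms in $A_n(E)$.
\item Let $L_n\to L_0$ be as in $(2)$, and let $L_nu_n=\lambda_nu_n$ with $\|u_n\|_0=1$ and $\lambda_n\to0$. Then a subsequence of $u_n$ converges to an element of $\ker L_0\subset A_0(E)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Choose finitely many vector fields $Y_{j,n}\to Y_{j,0}$ spanning $T\hF_n$. Consider the system $(D_n,(Y_{j,n}^m)_j,(X_i^m)_{i>2r})$ on all smooth maps $\hM\to E$. It converges to a system with injective symbol on $\hM$, so it satisfies the elliptic estimate uniformly in $n$. On $A_n(E)$ the $Y_{j,n}$ act by zero, and the $X_i$ with $i>2r$ act by constant matrices.

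(2) This is part of the theory of \cite{EKA90}. The $X_i$ descend to vector fields spanning the tangent bundle of the manifold of leaf closures of $\hF_n$. With an orthonormal basis of $\fk$, the operator $L-\sum_{i>2r}X_i^2$ is strongly elliptic and $K$-invariant on that manifold. On equivariant maps it differs from $L$ by a constant matrix, which can be subtracted. So the classical theory applies.

(3) follows from (1) and the Sobolev embedding theorem.
\end{proof}

Let $\Delta_n=dd_n^*+d_n^*d$. Denote by $\lambda_n^k>0$ its least eigenvalue on $d_n^*A_n^{k+1}$, with $\lambda_n^k=\infty$ if this space is zero.

\begin{lemma}\label{gap}
\begin{enumerate}[$(1)$]
\item For large $n$, $b^k(\F_n)\le b^k(\F_0)$ and $h^{a,b}(\F_n)\le h^{a,b}(\F_0)$.
\item If $b^k$ or $b^{k+1}$ takes the same value on all $\F_n$ as on $\F_0$, then $\inf_n\lambda^k_n>0$.
\item If $\inf_n\lambda_n^k>0$, then every limit of forms $R_n\in dA_n^k$ lies in $dA_0^k$.
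\end{enumerate}
\end{lemma}
\begin{proof}
For (1), apply Lemma \ref{ell}(3) to orthonormal systems of harmonic forms, for $\Delta_n$ and for the $\bp$-Laplacian.

For (2), suppose that $\lambda_n^k\to0$ along a subsequence, with unit eigenforms $v_n$. Then $v_n$ and $dv_n/\sqrt{\lambda_n^k}$ are unit eigenforms orthogonal to the harmonic forms. Adjoining them to orthonormal bases of harmonic forms and passing to the limit shows that both $b^k$ and $b^{k+1}$ drop, a contradiction.

For (3), write $R_n=dv_n$ with $v_n\in d_n^*A_n^{k+1}$. Then $\|v_n\|_0^2\le\|R_n\|_0^2/\lambda_n^k$. By Lemma \ref{ell}(1) for $d+d_n^*$, a subsequence of $v_n$ converges.
\end{proof}

\section{Local stabilities of transversely $p$-K\"ahler foliations}
\subsection{Proof of Theorem \ref{A}}
The proof has three steps. In both cases $(a)$ and $(b)$, Lemma \ref{gap} shows that limits of exact basic $(2p+1)$-forms are exact.

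\setcounter{step}{0}
\begin{step}\textbf{An elliptic operator.}\end{step}
Put $C_n^k=\bigoplus_{a+b=k,\ a,b\ge p}A_n^{a,b}$, so that $C_n^{2p}=A_n^{p,p}$. Then $(C_n^\bullet,d)$ is a complex, namely a part of the complex studied in \cite{Sc07}. Let $d'$ be the adjoint of its differential, that is, $d_n^*$ followed by the projection onto the types occurring in $C_n^\bullet$.

We check that the symbol sequence is exact in degree $2p+1$. Let $\xi=\zeta+\bar\zeta\neq0$ with $\zeta$ of type $(1,0)$. Suppose that $\xi\w(R'+R'')=0$, with $R'$ of type $(p+1,p)$ and $R''$ of type $(p,p+1)$. Comparing types gives $R'=\zeta\w a$ and $R''=\bar\zeta\w b$, with $a,b$ of type $(p,p)$ and $\zeta\w\bar\zeta\w(b-a)=0$. Hence $b-a=\zeta\w x+\bar\zeta\w y$ for forms $x,y$ of types $(p-1,p)$ and $(p,p-1)$. The $(p,p)$-form $v=a+\zeta\w x=b-\bar\zeta\w y$ satisfies $\xi\w v=R'+R''$.

So Lemma \ref{ell} applies to $\square_n=dd'+d'd$ on $C_n^{2p+1}$, and there is an orthogonal, $\square_n$-invariant decomposition
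\begin{equation}\label{dec}
C_n^{2p+1}=\ker\square_n\oplus dA_n^{p,p}\oplus d'C_n^{2p+2}.
\end{equation}
In particular, $\mathcal K_n:=\ker\square_n\cap dA_n^{2p}$ has dimension $e_p(\F_n)$. The same holds for $n=0$.

\begin{step}\textbf{A uniform spectral gap.}\end{step}
Let $\kappa_n>0$ be the least eigenvalue of $\square_n$ on $dA_n^{p,p}$ (infinite if this space is zero). Suppose that $\kappa_n\to0$ along a subsequence. By hypothesis, $\mathcal K_n$ contains $e_p(\F_0)$ orthonormal forms. Adjoin a unit eigenform for $\kappa_n$. All these forms are exact, and by Lemma \ref{ell}(3) they subconverge to $e_p(\F_0)+1$ orthonormal elements of $\ker\square_0$. The limits are exact, so they lie in $\mathcal K_0$. This is impossible, and thus $\inf\kappa_n>0$.

\begin{step}\textbf{Construction of the $p$-K\"ahler form.}\end{step}
Regard a transversely $p$-K\"ahler form $\omega_0$ of $\F_0$ as a map $\hM\to\Lambda$, and set $u_n=P_n\omega_0$. This is a real $\F_n$-basic $(p,p)$-form, and $u_n\to P\omega_0$. All values of $u_n$ lie in the convex hull of $\omega_0(\hM)$, which is a compact subset of the open cone of transverse positive forms. By Lemma \ref{good},
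\[
du_n\longrightarrow dP\omega_0=Pd\omega_0=0 .
\]
Solve $\square_nv_n=du_n$ with $v_n\in dA_n^{p,p}$. Step 2 gives $\|v_n\|_0\to0$, and Lemma \ref{ell}(1) then gives $v_n\to0$. The $(p,p)$-form $u_n-d'v_n$ is closed, because $dd'v_n=\square_nv_n$. Its real part is transverse positive for large $n$. This proves Theorem \ref{A}.\qed

\subsection{On the assumptions of Theorem \ref{A}}
The following example is modeled on the one studied in \cite[Section 6]{Ra21}.

\begin{example}\label{hopf}
Let $r\ge2$ and $M=S^3\times(\R^2/\Z^2)\times\C P^{r-2}$, with coordinates $(x,y)$ on the torus. Let $\xi$ and $\eta$ be the Hopf field and the contact form of $S^3$, and $\omega'$ a K\"ahler form on $\C P^{r-2}$. Let $\F_t$ be generated by $\xi+t\p_x$. The form $\phi_t=dx-t\eta+\ii\,dy$ is basic, and $d\phi_t=-t\,d\eta$. Together with the $(1,0)$-forms of $\C P^1\times\C P^{r-2}$, it defines a transverse complex structure. The form $\frac{\ii}2\phi_t\w\bar\phi_t+d\eta+\omega'$ makes $\{\F_t\}$ a smooth family of transversely Hermitian foliations. The foliation $\F_0$ is a fibration over a compact K\"ahler manifold.

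Suppose that $t\ne0$ and that $\Omega$ is a transversely $p$-K\"ahler form of $\F_t$, with $1\le p\le r-1$. Then $\Omega\w d\eta\w(\omega')^{r-p-1}$ is a positive transverse volume form. It equals $d\beta$ for a basic form $\beta$, because $d\eta=-t^{-1}d\operatorname{Re}\phi_t$. But $\int_Md\beta\w\eta=\int_M\beta\w d\eta=0$, since $\beta\w d\eta$ is basic of degree $2r+1$. So $\F_t$ is not transversely $p$-K\"ahler for any such $p$.
\end{example}

\begin{remark}
If $b^1(\F_0)=0$, then $\F_0$ is homologically orientable and $b^{2r-1}(\F_0)=0$ by Poincar\'e duality \cite{EKAH86}. By Lemma \ref{gap}(1), condition $(b)$ then holds for $p=r-1$ and small $t$. Hence a transversely balanced foliation with $b^1=e_{r-1}=0$ is stable in every family.
\end{remark}

\section{Extension of transverse K\"ahler forms}
In this section we prove Theorem \ref{B}. Only $(ii)\Rightarrow(i)$ needs proof, and we may assume $r\ge2$. It suffices to find, along a subsequence of any $t_n\to0$, closed real basic $(1,1)$-forms converging to $\omega_0$. We replace $g_0$ by the metric of $\omega_0$, and $g_n$ by the metric of $\Omega_{t_n}^{1,1}$. Dropping the index $n$, write
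\[
\Omega=\omega+\sigma+\bar\sigma,\qquad \omega\in A^{1,1},\quad\sigma\in A^{0,2},\qquad\nu=\omega^r,\qquad\e=\sup|\sigma| .
\]
Then $\bp\sigma=0$, and $\sigma\to0$ as $n\to\infty$. The constants $c,C>0$ below do not depend on $n$, and $n$ is large.

\setcounter{step}{0}
\begin{step}\textbf{Stokes' formula and the Hodge--Riemann relations.}\end{step}
Since $b^{2r}(\F_n)=1$, there is a nonzero real harmonic form $h\nu$. By Lemma \ref{ell}(3) and the remark after Lemma \ref{good}, we may normalize it so that $h\to1$. The functional $I(f\nu)=\int_{\hM}fh\,\mu$ vanishes on exact basic forms. Put $\|\alpha\|^2=I(|\alpha|^2\nu)$, a norm uniformly equivalent to $\|\alpha\|_0^2$.

Replacing $\Omega$ by $\omega$ in a wedge product causes an error of at most $C\e$ times the norms of the other factors. We combine this with the pointwise Hodge--Riemann relations. For $k$-forms with $k\le r$, distinct types and distinct Lefschetz components are orthogonal for the pairing $\alpha\w\bar\beta\w\omega^{r-k}$. On each component, $\alpha\w\bar\alpha\w\omega^{r-k}$ is a nonzero constant times $|\alpha|^2\nu$. The constant is positive for $(0,2)$-forms and negative for primitive $(1,1)$-forms. For $(1,0)$-forms and $(0,1)$-forms the constants are opposite.

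\begin{step}\textbf{A coercive equation.}\end{step}
For $\eta\in A^{0,1}$, define the function $Q\eta$ by $d\eta\w\Omega^{r-1}=(Q\eta)\,\nu$. Write $\p\eta=\psi_0+f\omega$ with $\psi_0$ primitive, so that $|f-Q\eta|\le C\e|d\eta|$. The identity $I(d\eta\w d\bar\eta\w\Omega^{r-2})=0$ gives
\[
\|\psi_0\|^2\le C(\|\bp\eta\|^2+\|f\|^2+\e\|d\eta\|^2).
\]
Therefore $\|d\eta\|^2\le C(\|\bp\eta\|^2+\|Q\eta\|^2)$. Consider the sesquilinear form
\[
\Phi(\eta,\eta')=I\bigl((\bp\eta+(Q\eta)\Omega)\w d\bar\eta'\w\Omega^{r-2}\bigr)
\]
on $A^{0,1}$. It satisfies
\begin{equation}\label{coer}
\operatorname{Re}\Phi(\eta,\eta)\ge c\|\bp\eta\|^2+\|Q\eta\|^2-C\e\|d\eta\|^2\ge c'\|d\eta\|^2
\end{equation}
with $c'>0$ independent of $n$.

Let $L$ be the second order basic operator that represents $\Phi$. For $\e=0$, its symbol at $\zeta+\bar\zeta$ is a positive combination of the quadratic forms $|\bar\zeta\w\eta|^2$ and $|\zeta\w\eta\w\omega^{r-1}|^2$, which is positive definite. So Lemma \ref{ell}(2) applies. By \eqref{coer}, $\ker L^*$ consists of closed forms, and the functional $\eta'\mapsto I(\sigma\w d\bar\eta'\w\Omega^{r-2})$ vanishes on those. Hence there is $\eta\in A^{0,1}$ such that $\sigma'=\sigma+\bp\eta$ and $u=Q\eta$ satisfy
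\begin{equation}\label{weak}
I\bigl((\sigma'+u\Omega)\w d\bar\eta'\w\Omega^{r-2}\bigr)=0\qquad\text{for all }\eta'\in A^{0,1}.
\end{equation}
Taking $\eta'=\eta$ and using \eqref{coer}, we get $\|d\eta\|\le C\|\sigma\|$.

\begin{step}\textbf{The form $\sigma'$ is closed.}\end{step}
The form $R=d\sigma'$ has type $(1,2)$. Write $R=R_0+a\w\omega$ with $R_0$ primitive and $a\in A^{0,1}$, where $R_0=0$ if $r=2$. Put $S=\|R\|+\|du\|$. By Stokes' formula, \eqref{weak} becomes
\[
I\bigl((R+du\w\Omega)\w\bar\eta'\w\Omega^{r-2}\bigr)=0 .
\]
The choice $\eta'=a+\bp u$ gives $\|a+\bp u\|\le C\e S$. Next we use that $I$ vanishes on three exact forms.
\begin{itemize}
\item The form $R\w d\bar u\w\Omega^{r-2}$ gives $|\langle a,\bp u\rangle|\le C\e S^2$. Thus $\|a\|^2+\|\bp u\|^2\le C\e S^2$.
\item The form $du\w d\bar u\w\Omega^{r-1}$ gives $\|\p u\|^2\le\|\bp u\|^2+C\e S^2$.
\item For $r\ge3$, the form $R\w\bar R\w\Omega^{r-3}$ gives $\|R_0\|^2\le C\|a\|^2+C\e S^2$.
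\end{itemize}
Altogether $S^2\le C\e S^2$, so $S=0$. Thus $d\sigma'=0$ and $u$ is constant. Since $u\nu=d\eta\w\Omega^{r-1}$ is exact, $u=0$.

\begin{step}\textbf{Convergence.}\end{step}
The real form
\[
\omega':=\Omega+d(\eta+\bar\eta)-\sigma'-\overline{\sigma'}=\omega+\p\eta+\overline{\p\eta}
\]
is closed and of type $(1,1)$. By Step 2, $\sigma'$ and $\p\eta$ tend to $0$ in $L^2$. The operator $d$ has injective symbol on $(0,2)$-forms, so $\sigma'\to0$ by Lemma \ref{ell}(1). Hence $\bp\eta=\sigma'-\sigma\to0$.

On $(1,1)$-forms, the operator $D\psi=(d\psi,\,d(\psi\w\Omega^{r-1}/\nu))$ also has injective symbol. Indeed, $(\zeta+\bar\zeta)\w\psi=0$ forces $\psi\in\C\,\zeta\w\bar\zeta$, and $\zeta\w\bar\zeta\w\omega^{r-1}\ne0$. Since $u=0$, we have
\[
d\p\eta=-d\bp\eta,\qquad \p\eta\w\Omega^{r-1}=-\bp\eta\w\Omega^{r-1}.
\]
So $D\p\eta\to0$, and Lemma \ref{ell}(1) gives $\p\eta\to0$. Therefore $\omega'\to\omega_0$, and $\omega'$ is a transverse K\"ahler form for large $n$. This proves Theorem \ref{B}.\qed

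\section{Deformation invariance of basic Hodge numbers}
\subsection{Extension of closed basic forms}
We first recall Cartan's theorem, see \cite{Car50} and \cite[Chapter 6]{Me13}. Let $\g$ be a finite-dimensional Lie algebra, $\mathcal C$ a commutative $\g$-differential algebra, and $\mathcal C_\g=(S\g^*\otimes\mathcal C)^\g$ its Cartan complex. If $\mathcal C$ has a connection, then the inclusion $\mathcal C_{\rm bas}\to\mathcal C_\g$ is a quasi-isomorphism. A left inverse is the chain map $\operatorname{Car}$, which substitutes the curvature for the variables and takes the horizontal part.

\begin{proposition}\label{ext}
Let $\F_0$ be transversely K\"ahler with $\pi_1(M/\F_0)$ finite. Along a subsequence, every basic cohomology class of $\F_0$ is represented by a limit of closed $\F_n$-basic forms.
\end{proposition}
\begin{proof}
We may pass to the finite regular cover with group $\pi_1(M/\F_0)$, and average the resulting forms over the deck group at the end. So assume that $\pi_1(M/\F_0)$ is trivial. A closed basic $1$-form has zero periods on loops in leaves, so $b^1(\F_0)=0$. By (F2), the results of Section \ref{S3} and (F3) apply. We work with real forms and write $X_i=X_{i,0}$.

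\setcounter{step}{0}
\begin{step}\textbf{The limit fibration.}\end{step}
A fibration coarser than the one by leaf closures is used for a similar purpose in \cite{No12}. Let $\mathcal D=\bigcap_{f\in B}\ker df\supset T\hF_0$. The flows of the $X_i$ and of the leafwise vector fields preserve $B$, and they generate a transitive group on $\hM$. So $\mathcal D$ has constant rank, and it is locally the kernel of a submersion with components in $B$. Its leaves are the components of the common level sets of $B$. They are therefore compact and have trivial holonomy. Hence they are the fibers of a $K$-equivariant fibration $\pi:\hM\to W$ onto a closed manifold.

The $K$-finite elements are dense in $B$. So there is an equivariant immersion $F$ of $W$ into an orthogonal $K$-module such that $F\circ\pi$ has components in $B$. Put $F_n=P_n(F\circ\pi)$, so that $F_n\to F\circ\pi$. For large $n$, let $\pi_n(x)$ be the unique point $w$ near $\pi(x)$ such that $F_n(x)-F(w)$ is orthogonal to $dF(T_wW)$. Then $\pi_n:\hM\to W$ is smooth and equivariant, and $\pi_n\to\pi$. It is locally a function of $F_n$, so it is constant on the leaves of $\hF_n$.

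\begin{step}\textbf{A Lie algebra of symmetries.}\end{step}
Consider the vector fields $V=\sum a_iX_i+Y$ with $a_i\in B$ and $Y$ tangent to $\hF_0$. By Lemma \ref{limit} they form a Lie algebra. They span $T\hM$ and preserve both $\mathcal D$ and $T\hF_0$. A section $Z$ of $\mathcal D$ kills the $a_i$. Therefore the class of $[V,Z]$ modulo $T\hF_0$ at a point $x$ depends on $V$ only through $V(x)$. So $\nabla_VZ=[V,Z]$ defines a connection on $\mathcal V=\mathcal D/T\hF_0$, and it is flat by the Jacobi identity.

Along one-parameter subgroups of $K$, parallel transport is given by the $K$-action. So the monodromy is trivial on $\pi_1(K)$. Along a leaf of $\hF_0$, $\nabla$ is the restriction of the Bott connection, for which the $X_i$ are a parallel frame. So the monodromy is trivial on loops in these leaves. Every loop in a leaf of $\F_0$ with trivial holonomy lifts to such a loop. The two kinds of loops thus normally generate $\pi_1(\hM)$, and $\mathcal V$ is trivialized by its space $\g$ of parallel sections.

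This $\g$ is a Lie algebra of transverse fields of $\hF_0$ that commute with all the $X_i$. It acts on the algebra $\widehat A$ of $\hF_0$-basic forms, commutes with $\fk$, and preserves $\theta_0$. The $\g$-basic elements of $\widehat A$ are the pullbacks of forms on $W$. Orthogonal projection onto $\mathcal V$, for the metric $\sum(\theta_0^i)^2$, is a $K$-invariant $\g$-connection in $\widehat A$. Finally, $\g$ acts on the subalgebra $A_0\subset\widehat A$. It commutes with $d_0^*$, because it kills the coefficients of \eqref{adj}, which lie in $B$.

\begin{step}\textbf{Equivariant formality.}\end{step}
We use the argument of Blanchard \cite{Bl56}. The Lie derivative of a harmonic form along $\g$ is harmonic and exact, hence zero. Also, $\g$ commutes with the Green operator. So the multiplicative spectral sequence of $(A_0)_\g$, filtered by polynomial degree, starts from $(S\g^*)^\g\otimes H^\bullet(A_0)$.

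Suppose that some differential is nonzero, and let $D$ be the first one. It is an $(S\g^*)^\g$-linear derivation that maps $H^k(A_0)$ to $(S^j\g^*)^\g\otimes H^{k+1-2j}(A_0)$ for some $j\ge1$. It kills the K\"ahler class $\ell$, since $H^1(A_0)=0$. If $x$ is a primitive class of degree $k\le r$, then $\ell^{r-k+1}x=0$, so $\ell^{r-k+1}Dx=0$. By hard Lefschetz, $\ell^{r-k+1}$ is injective in degrees below $k$, so $Dx=0$. The Lefschetz decomposition gives $D=0$, a contradiction. Hence the sequence degenerates, and every closed $\alpha\in A_0$ extends to a closed element $\tilde\alpha\in(A_0)_\g$.

\begin{step}\textbf{Transfer to $\F_n$.}\end{step}
The Cartan complex $\widehat A_\fk$ is a $\g$-differential algebra with the connection of Step 2. Its $\g$-basic part is $\pi^*(\Omega(W)_\fk)$. By Cartan's theorem, $\tilde\alpha$ is cohomologous in $(\widehat A_\fk)_\g$ to $\pi^*\beta$ for some closed $\beta\in\Omega(W)_\fk$. Setting the $\g$-variables to zero shows that $\alpha-\pi^*\beta$ is exact in $\widehat A_\fk$.

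Let $\operatorname{Car}_n$ be the Cartan map of the transverse Chern connection of $\F_n$. Then $\operatorname{Car}_0(\pi^*\beta)$ is cohomologous to $\alpha$ in $A_0$. The forms $\operatorname{Car}_n(\pi_n^*\beta)$ are closed and $\F_n$-basic, and they converge to $\operatorname{Car}_0(\pi^*\beta)$.
\end{proof}

\subsection{Proof of Theorem \ref{C}}
As above, $b^1(\F_0)=0$, so $\F_0$ is homologically orientable.

We claim that $\inf_n\lambda_n^k>0$ for every $k$. Otherwise, by Lemma \ref{ell}(3), unit forms $v_n\in d_n^*A_n^{k+1}$ subconverge to a harmonic form $v$. Proposition \ref{ext} gives closed forms $\alpha_n\in A_n^k$ converging to a form $\alpha$ cohomologous to $v$. Then
\[
0=\langle v_n,\alpha_n\rangle\longrightarrow\langle v,\alpha\rangle=1,
\]
which is absurd.

Now approximate a basis of $H^k(A_0)$ by closed $\F_n$-basic forms, using Proposition \ref{ext}. For large $n$ their classes are independent. Otherwise combinations with unit coefficient vectors would be exact, and so would a limit of them, by Lemma \ref{gap}(3). With Lemma \ref{gap}(1), this gives $b^k(\F_t)=b^k(\F_0)$ for all $k$ and small $t$. In particular, $\F_t$ is homologically orientable.

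By (F3) and Lemma \ref{mild}, $e_1(\F_0)=0$. So $\F_t$ is transversely K\"ahler by Theorem \ref{A}$(b)$; for $r=1$ this is automatic. Finally, $h^{a,b}(\F_t)\le h^{a,b}(\F_0)$ by Lemma \ref{gap}(1). By (F3), the two sides have the same sum over $a+b=k$, so they are equal.\qed

\subsection{Proof of Theorem \ref{D}}
We deform the holonomy of a fibration by a small rotation, in the spirit of Meigniez's families of solvable Lie foliations \cite{Mg97}. Let $\T=\C/(\Z+\ii\,\Z)$ and $Y=\T\times\T\times\R/\Z$, with coordinates $(z,w,s)$. The projection $z:Y\to\T$ has two disjoint sections
\[
S_0=\{w=0,\ s=0\},\qquad S_1=\{w=z,\ s=\tfrac12\}.
\]
They have disjoint tubular neighborhoods $U_j\cong\T\times B^3$, on which $w_0=w$ and $w_1=w-z$, respectively, lift to complex-valued functions. Choose cut-off functions $\rho_j$ supported in $U_j$ and equal to $1$ near $S_j$. Set
\[
\beta_t=dz+(e^{\ii\,t}-1)\bigl(dw-d(\rho_0w_0)-d(\rho_1w_1)\bigr).
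\]
This form is closed. It equals $dz$ near $S_0$ and $e^{\ii\,t}dz$ near $S_1$.

Remove thin tubes around $S_0$ and $S_1$. Glue the two boundary components $\T\times S^2$ by the identity of $\T$ times a reflection of $S^2$. We obtain a closed $5$-manifold $M$, on which $z$ is a fibration with connected fibers. On $M$, $\beta_t$ is a closed $1$-form with values in a flat unitary line bundle. The holonomy of this bundle along a loop crossing the neck once is $e^{\pm\ii\,t}$.

For small $t$, the global closed form $\omega_t=\frac{\ii}2\beta_t\w\bar\beta_t$ vanishes nowhere. So $\ker\beta_t$ defines a foliation $\F_t$ of complex codimension one. The local primitives of $\beta_t$ are transverse holomorphic coordinates, and $\omega_t$ is a transverse K\"ahler form. Everything depends smoothly on $t$. The integral of $\omega_t$ over a torus $\T\times\{\mathrm{pt}\}$ in the neck equals $1$. Thus $\omega_t$ is not exact, and $\F_t$ is homologically orientable.

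The foliation $\F_0$ is the fibration over $\T$, so $h^{1,0}(\F_0)=1$. Let $t\ne0$ be small. A basic holomorphic $1$-form of $\F_t$ is $f\beta_t$, where $f$ is a section of the dual flat bundle that is locally a holomorphic function of the transverse coordinate. The function $|f|$ attains its maximum on $M$, so $f$ is parallel by the maximum principle. As the holonomy is nontrivial, $f=0$. Hence $h^{1,0}(\F_t)=0$.

For $r>1$, take the product with $\C P^{r-1}$ foliated by points, which does not change $h^{1,0}$.\qed

\end{document}
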